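\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\numberwithin{equation}{section}

\begin{document}

\title[Vanishing discount from the negative direction]{A short proof of the vanishing discount limit\\ from the negative direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini and Wang showed that, for a $C^3$ Tonelli Hamiltonian on a closed connected manifold $M$ with $H(\cdot,0)\le c(H)$, the minimal viscosity solution of
\[
-\lambda u+H(x,d_xu)=c(H)\qquad\hbox{in $M$}
\]
converges, as $\lambda\to0^+$, to the critical solution $u_0^-$ that vanishes on the Aubry set. We give a short PDE proof, which includes the existence of the minimal solution. Its main step is a monotone iteration whose $n$-th term lies between $0$ and $2^nu_0^-$. The proof uses no Lagrangian, no dynamics and no convergence theorem for positive discount, and it applies to continuous, convex and coercive Hamiltonians.
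\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a closed connected Riemannian manifold $M$ and a continuous Hamiltonian $H:T^*M\to\R$, convex and coercive in the momentum, with critical value $c(H)$. This note concerns the limit as $\lambda\to0^+$ of viscosity solutions of
\begin{equation}\label{A}\tag{A$_\lambda$}
-\lambda u+H(x,d_xu)=c(H)\qquad\hbox{in $M$}.
\end{equation}
With $+\lambda u$ in place of $-\lambda u$ there is exactly one solution. By a theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, it converges to a solution of the critical equation
\begin{equation}\label{A0}\tag{A$_0$}
H(x,d_xu)=c(H)\qquad\hbox{in $M$}.
\end{equation}

Equation \eqref{A} has no comparison principle and may have several solutions, see \cite[Example 1.1]{WWY}. Another instance, discussed in Section \ref{sec example}, is
\begin{equation}\label{E}\tag{E}
-u+\tfrac12|u'|^2+U(x)=0\qquad\hbox{in $\T^1:=\R/\mathbb{Z}$},
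\end{equation}
where $U:=w-\frac12|w'|^2$ and $w(x):=\cos(2\pi x)-1$. One therefore studies the \emph{minimal} solution, that is, a solution lying below all the others. For $C^3$ Tonelli Hamiltonians, the convergence stated next is the main result of Davini and Wang \cite[Theorem 1.1]{DW}.

\begin{theorem}\label{main}
Let $H$ be continuous, convex and coercive, with $H(\cdot,0)\le c(H)$ on $M$. For every $\lambda>0$, equation \eqref{A} has a minimal viscosity solution $u_\lambda^-$, and $u_\lambda^-$ vanishes on the projected Aubry set $\A$. As $\lambda\to0^+$, the functions $u_\lambda^-$ converge uniformly to $u_0^-$, the only viscosity solution of \eqref{A0} that vanishes on $\A$.
\end{theorem}

In the $C^3$ Tonelli case, the change of unknown $u\mapsto-u$ turns this into the equivalent statement \cite[Theorem 1.2]{DW} on forward weak KAM solutions, by \cite[Proposition 2.8]{WWY}.

The proof in \cite{DW} rests on the Aubry--Mather theory for contact Hamiltonian systems of Wang, Wang and Yan \cite{WWY}. That theory supplies the minimal solution as a large-time limit of a Lax--Oleinik semigroup, and gives its values on the Aubry set of a discounted flow. Calibrated curves and results of \cite{DFIZ} then show that this set contains $\A$. Wang, Yan and Zhang \cite{WYZ} later rebuilt the minimal solution for $C^2$ Tonelli Hamiltonians, and proved convergence under a more general condition that holds generically. They too use the semigroup, the flow and \cite{DFIZ}, and they refer to \cite{DW} to check their condition when $H(\cdot,0)\le c(H)$. The semigroup theory was extended to continuous Hamiltonians in \cite{NWY}. The recent works \cite{DNYZ,NYZ} allow a discount term $\lambda a(x)u$ that changes sign, but their positivity assumptions exclude $a\equiv-1$. A short proof of the theorem of \cite{DFIZ} is given in \cite{NZ}.

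The present proof uses none of these results. Take $c(H)=0$. We make two observations.
\begin{itemize}
\item If $v$ solves \eqref{A}, then $\min\{v,0\}$ is a critical subsolution, strict wherever $v<0$. Hence $v\ge0$ on $\A$.
\item The scheme $\lambda v_{n+1}+H(x,d_xv_{n+1})=2\lambda v_n$, with $v_0=0$, is nondecreasing and satisfies $0\le v_n\le2^nu_0^-$. The factor $2^n$ is harmless on $\A$, where $u_0^-=0$. The limit is thus a solution of \eqref{A} that vanishes on $\A$.
\end{itemize}
Together they give $u_\lambda^-=0$ on $\A$, and compactness finishes the proof.

The reduction to the identity $u_\lambda^-=0$ on $\A$, and the closing compactness argument, are those of \cite{DW}. What is new here is the way to that identity, and its tools are classical. Monotone iteration is standard for elliptic equations, see \cite{Sa}. Jing, Mitake and Tran \cite{JMT} add a discount term to both sides of a non-monotone Hamilton--Jacobi equation to set up a fixed point argument. Rescaling a function by convexity before applying a comparison argument is familiar from Ishii's note \cite{Is}. The bound $0\le v_1\le u_0^-$ for the first term of the scheme is in \cite{DFIZ}.

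\section{Generalities}

Throughout, $H:T^*M\to\R$ is continuous and satisfies:
\begin{itemize}
\item[(H1)] {\bf (convexity)} $H(x,\cdot)$ is convex on $T_x^*M$ for each $x\in M$;
\item[(H2)] {\bf (coercivity)} $H(x,p)\to+\infty$ as $|p|_x\to+\infty$, uniformly in $x\in M$.
\end{itemize}
Solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense. The only results we quote are Propositions \ref{prop viscosity} and \ref{prop Aubry}. Both are standard, and neither involves a negative discount.

\subsection{Subsolutions and the critical value}
For the following facts see \cite{Ba,Fa}, and also \cite[Section 2]{DFIZ}, with $H-f$ as the Hamiltonian.

\begin{proposition}\label{prop viscosity}
Let $f\in C(M)$.
\begin{itemize}
\item[(i)] A function $v$ is a subsolution of $H(x,d_xu)=f$ if and only if it is Lipschitz and $H(x,d_xv)\le f(x)$ almost everywhere.
\item[(ii)] If $u_n$ solves $H(x,d_xu)=f_n$ with $f_n\in C(M)$, and $u_n\to u$, $f_n\to f$ uniformly, then $u$ solves $H(x,d_xu)=f$.
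\item[(iii)] For $\lambda>0$, the equation $\lambda u+H(x,d_xu)=f$ has exactly one solution. It lies above every subsolution and below every supersolution.
\end{itemize}
\end{proposition}

The critical value $c(H)$ is the least $a\in\R$ for which $H(x,d_xu)=a$ has a subsolution. Replacing $H$ by $H-c(H)$, we assume from now on that $c(H)=0$. A function $v$ is then a (sub)solution of \eqref{A} exactly when it is a (sub)solution of $H(x,d_xu)=f$ with $f:=\lambda v$. So items (i) and (ii) apply to \eqref{A}. We recall a well-known consequence.

\begin{lemma}\label{lem min}
The minimum of two subsolutions of \eqref{A} is a subsolution, and the minimum of two solutions is a solution.
\end{lemma}

\begin{proof}
Let $m:=\min\{v_1,v_2\}$, which is Lipschitz. Given $x$, choose $i$ with $m(x)=v_i(x)$. Since $v_i-m$ has a minimum at $x$, we have $d_xm=d_xv_i$ whenever both exist. The first claim now follows from Proposition \ref{prop viscosity}(i). For the second, a test function that touches $m$ from below at $x$ also touches $v_i$ from below at $x$.
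\end{proof}

\subsection{Viscosity solutions of \eqref{A0}}
Subsolutions and solutions of \eqref{A0} are called \emph{critical}. A critical subsolution $v$ is \emph{strict at} $y$ if, for some $\delta>0$, one has $H(x,d_xv)\le-\delta$ almost everywhere near $y$. The \emph{projected Aubry set} $\A$ consists of the points at which no critical subsolution is strict. For Tonelli Hamiltonians this is the usual projected Aubry set, the one used in \cite{DW}. This fact and the next proposition are due to Fathi and Siconolfi \cite{FS04,FS05}; see \cite{Fa} for an account on manifolds.

\begin{proposition}\label{prop Aubry}
The set $\A$ is nonempty. Moreover:
\begin{itemize}
\item[(i)] every critical subsolution coincides on $\A$ with some critical solution;
\item[(ii)] if $v$ is a critical subsolution, $u$ is a critical solution and $v\le u$ on $\A$, then $v\le u$ on $M$.
\end{itemize}
\end{proposition}

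When $H(\cdot,0)\le0$, the zero function is a critical subsolution. Hence exactly one critical solution $u_0^-$ vanishes on $\A$, and $u_0^-\ge0$ on $M$.

\section{Asymptotic convergence}

We now prove Theorem \ref{main}, so we assume $H(\cdot,0)\le0=c(H)$. For $\theta\ge1$, convexity gives $H(x,p)\le\theta^{-1}H(x,\theta p)+(1-\theta^{-1})H(x,0)$. Therefore
\begin{equation}\label{scaling}
H(x,\theta p)\ge\theta H(x,p)\qquad\hbox{for all $(x,p)\in T^*M$ and $\theta\ge1$.}
\end{equation}
Let $D$ be the diameter of $M$, and fix $R>0$ such that $H(x,p)\ge1$ whenever $|p|_x=R$. We begin with the a priori estimates.

\begin{lemma}\label{lem estimates}
Let $\lambda>0$ and let $v$ be a subsolution of \eqref{A}.
\begin{itemize}
\item[(i)] We have $v\ge0$ on $\A$.
\item[(ii)] If $\min_Mv\le0$, then $v$ is $\kappa_\lambda$-Lipschitz and $|v|\le\kappa_\lambda D$, where $\kappa_\lambda:=Re^{\lambda RD}$.
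\end{itemize}
\end{lemma}

\begin{proof}
(i) The zero function is a subsolution of \eqref{A}. By Lemma \ref{lem min}, the function $m:=\min\{v,0\}$ satisfies $H(x,d_xm)\le\lambda m\le0$ almost everywhere. So $m$ is a critical subsolution, strict at every point where $v<0$. No such point belongs to $\A$.

(ii) By \eqref{scaling}, $H(x,p)\ge|p|_x/R$ whenever $|p|_x\ge R$. Setting $g:=\max\{1,\lambda v\}$, we obtain $|d_xv|\le Rg$, and hence $|d_x\log g|\le\lambda R$, almost everywhere. The Lipschitz function $\log g$ vanishes at a minimum point of $v$, so $g\le e^{\lambda RD}$ on $M$. Thus $v$ is $\kappa_\lambda$-Lipschitz. By (i) we have $\min_Mv\le0\le\max_Mv$, which gives $|v|\le\kappa_\lambda D$.
\end{proof}

The next result is the main step.

\begin{proposition}\label{prop existence}
For every $\lambda>0$, equation \eqref{A} has a nonnegative solution that vanishes on $\A$.
\end{proposition}

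\begin{proof}
For $f\in C(M)$, let $Tf$ be the solution of
\[
\lambda u+H(x,d_xu)=2\lambda f\qquad\hbox{in $M$}.
\]
By Proposition \ref{prop viscosity}(iii), $T$ preserves order, and $T0\ge0$ because $H(\cdot,0)\le0$. We claim that
\begin{equation}\label{barrier}
T(\theta u_0^-)\le2\theta u_0^-\qquad\hbox{for all $\theta\ge1$.}
\end{equation}
Indeed, let a $C^1$ function $\varphi$ touch $2\theta u_0^-$ from below at $x$. Then $\varphi/(2\theta)$ touches $u_0^-$ from below at $x$, and \eqref{scaling} gives
\[
H(x,d_x\varphi)\ge2\theta\,H\Big(x,\frac{d_x\varphi}{2\theta}\Big)\ge0.
\]
So $2\theta u_0^-$ is a supersolution of $\lambda u+H(x,d_xu)=2\lambda\theta u_0^-$, which proves \eqref{barrier}.

Set $v_0:=0$ and $v_{n+1}:=Tv_n$. Since $v_0\le v_1$ and $v_0\le u_0^-$, induction yields
\[
v_n\le v_{n+1}\qquad\hbox{and}\qquad 0\le v_n\le2^nu_0^-\qquad\hbox{for all $n\ge0$.}
\]
In particular, every $v_n$ vanishes on $\A$. Moreover, in the viscosity sense,
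\begin{equation}\label{scheme}
H(x,d_xv_{n+1})=2\lambda v_n-\lambda v_{n+1}.
\end{equation}
The right-hand side is at most $\lambda v_{n+1}$, so $v_{n+1}$ is a subsolution of \eqref{A}. By Lemma \ref{lem estimates}(ii), the nondecreasing sequence $(v_n)_n$ is equi-bounded and equi-Lipschitz. It therefore converges uniformly to a function $v\ge0$ that vanishes on $\A$. The right-hand side of \eqref{scheme} converges uniformly to $\lambda v$, so $v$ solves \eqref{A} by Proposition \ref{prop viscosity}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda>0$ and let $\cS_\lambda$ be the set of solutions of \eqref{A}, which is nonempty by Proposition \ref{prop existence}. Any $v\in\cS_\lambda$ is touched from below by a constant at a minimum point $x$, so $\lambda\min_Mv\le H(x,0)\le0$. Hence Lemma \ref{lem estimates}(ii) applies to every $v\in\cS_\lambda$. By the Arzel\`a--Ascoli theorem and Proposition \ref{prop viscosity}(ii), $\cS_\lambda$ is compact in $C(M)$.

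Let $u_\lambda^-$ minimize $v\mapsto\int_Mv\,dx$ over $\cS_\lambda$. For any $v\in\cS_\lambda$, the function $\min\{u_\lambda^-,v\}$ belongs to $\cS_\lambda$ by Lemma \ref{lem min}, so it must equal $u_\lambda^-$. Thus $u_\lambda^-$ is the minimal solution. On $\A$ we have $u_\lambda^-\ge0$ by Lemma \ref{lem estimates}(i), and $u_\lambda^-\le0$ by minimality and Proposition \ref{prop existence}.

Finally, the family $(u_\lambda^-)_{0<\lambda\le1}$ is equi-bounded and equi-Lipschitz, since $\kappa_\lambda\le\kappa_1$. Any uniform limit along a sequence $\lambda_n\to0^+$ vanishes on $\A$ and, by Proposition \ref{prop viscosity}(ii), solves \eqref{A0}. It therefore equals $u_0^-$, and the whole family converges uniformly to $u_0^-$.
\end{proof}

\section{On the example \eqref{E}}\label{sec example}

This section is not needed for Theorem \ref{main}. It shows that the solution built in Proposition \ref{prop existence} may differ from the minimal one. The device of defining the potential from a prescribed solution is taken from a remark in \cite[Section 4]{DW}.

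Let $H(x,p):=\frac12|p|^2+U(x)$, with $U$ and $w$ as in \eqref{E}. Since $H(x,p)\ge H(x,0)=U(x)$ and $\max U=U(0)=0$, we have $c(H)=0$ and $H(\cdot,0)\le0$. So \eqref{E} is equation \eqref{A} with $\lambda=1$. The function $w$ is a classical solution, hence $u_1^-\le w<0$ on $\T^1\setminus\{0\}$. The solution given by Proposition \ref{prop existence} is instead nonnegative. Both it and $u_1^-$ vanish on $\A$, so $\A$ is not a uniqueness set for \eqref{A}. The proof above needs this property only for the limit equation \eqref{A0}.

\end{document}
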